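\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathbf E}
\newcommand{\X}{\mathbf X}
\newcommand{\HH}{\mathbf H}
\newcommand{\e}{\mathbf e}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sB}{\mathscr B}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\title[Sharp minimality of extremal submanifolds]{Sharp quantitative minimality of extremal submanifolds in a flat neighbourhood}
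\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inauen and Marchese showed that, near a strictly stable critical submanifold of an elliptic parametric functional, the energy of an integral current grows at least quadratically with the flat distance. We find the best constant in this estimate, with an error term of optimal order. We also show that the energy gap is comparable to an excess measuring both height and tilt. Ellipticity is required only at the tangent planes of the submanifold, and this condition and strict stability are necessary as well as sufficient for the excess estimate. For a critical submanifold of arbitrary index and nullity, the same two-sided estimate holds relative to a finite dimensional family of smooth submanifolds. The proof rests on a G\aa rding inequality for currents and uses no regularity theory for minimizing currents.
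\end{abstract}

\maketitle

\section{Introduction}

Close to a nondegenerate minimum, a smooth function of finitely many variables grows like the squared distance, and the best constant can be read off from the Hessian. Close to an arbitrary critical point, the same is true once the directions in which the Hessian is not positive have been split off. For a smooth elliptic parametric functional $F$, White \cite{Wh} proved that a strictly stable critical submanifold $\Sigma$ is the unique minimizer among homologous currents supported in a thin tube. Inauen and Marchese \cite[Theorem 1.1]{IM} passed from the tube to a neighbourhood in the flat norm $\F$, and obtained, for some $c>0$,
\begin{equation}\label{e:IM}
F(S)\ge F(\Sigma)+c\,\F(S-\Sigma)^2 .
\end{equation}
Here we prove the full counterparts of both finite dimensional statements.

Throughout, $M^m$ is any smooth Riemannian manifold, and $\Sigma^n\subset M$, $1\le n<m$, is a smooth, compact, oriented, embedded submanifold, possibly with boundary. Let $\mathbf G$ be the bundle of unit simple $n$-vectors of $M$, with its natural metric. For an oriented submanifold $\Gamma$ put $\widehat\Gamma:=\{(x,\vec\Gamma(x)):x\in\Gamma\}\subset\mathbf G$. The integrand $F:\mathbf G\to[\Lambda^{-1},\Lambda]$ is assumed to be \emph{continuous, and smooth in a neighbourhood of $\widehat\Sigma$}. We call it \emph{elliptic along $\Sigma$} if Almgren's ellipticity inequality holds for discs in the tangent planes of $\Sigma$, see \eqref{e:ell}. The competitors are the elements of
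\[
\sB_\varepsilon:=\{S\text{ integral $n$-current}:\ \partial S=\partial\Sigma,\ \F(S-\Sigma)\le\varepsilon\},
\]
and the \emph{excess} of $S$ with respect to $\Gamma$ is
\[
\E(S;\Gamma):=\int\min\big\{1,\dist\big((z,\vec S(z)),\widehat\Gamma\big)^2\big\}\,d\|S\|(z).
\]
For the graph of a $C^1$-small normal field $u$ over $\Sigma$, the excess with respect to $\Sigma$ is comparable to $\|u\|_{W^{1,2}}^2$. Finally, $J$ is the Jacobi operator of $F$ at $\Sigma$ and $\cQ(u)=\int_\Sigma\langle Ju,u\rangle$ is the second variation.

\begin{theorem}\label{th1}
The following are equivalent.
\begin{itemize}
\item[(a)] $F$ is elliptic along $\Sigma$, and $\Sigma$ is a strictly stable critical point of $F$.
\item[(b)] There are $\varepsilon,c>0$ such that $F(S)-F(\Sigma)\ge c\,\E(S;\Sigma)$ for all $S\in\sB_\varepsilon$.
\end{itemize}
If they hold, there are $\varepsilon,C>0$ such that every $S\in\sB_\varepsilon$ satisfies $F(S)-F(\Sigma)\le C\,\E(S;\Sigma)$ and
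\begin{equation}\label{e:sharp}
F(S)\ge F(\Sigma)+\kappa\,\F(S-\Sigma)^2-C\,\F(S-\Sigma)^3,
\qquad \kappa:=\inf_u\frac{\cQ(u)}{2\|u\|_{L^1(\Sigma)}^2},
\end{equation}
where $u$ ranges over the nonzero smooth normal fields vanishing on $\partial\Sigma$. For no $F$ and $\Sigma$ can $\kappa$ be replaced by a larger constant. In general the exponent $3$ cannot be increased.
\end{theorem}

Thus \eqref{e:IM} holds in some flat neighbourhood for every $c<\kappa$, and for no $c>\kappa$. The next theorem makes no assumption on the second variation.

\begin{theorem}\label{th2}
Let $F$ be elliptic along $\Sigma$ and let $\Sigma$ be critical. Let $K$ be the finite dimensional space spanned by the Dirichlet eigensections of $J$ with eigenvalue $\le0$. There are a smooth family $(\Sigma_v)$ of normal graphs with boundary $\partial\Sigma$, defined for $v$ near $0$ in $K$ and with $\Sigma_0=\Sigma$, a compactly supported smooth $K$-valued $n$-form $\omega$ with $\Sigma_v(\omega)=v$, and $\varepsilon,C>0$, with the following property. For every $S\in\sB_\varepsilon$ and $v:=S(\omega)$,
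\begin{gather}
C^{-1}\,\E(S;\Sigma_v)\le F(S)-F(\Sigma_v)\le C\,\E(S;\Sigma_v),\label{e:red}\\
\F(S-\Sigma_v)^2\le C\,\E(S;\Sigma_v).\label{e:redflat}
\end{gather}
\end{theorem}

In particular $S\mapsto\Sigma_{S(\omega)}$ is a continuous retraction onto the family which does not increase $F$. Local minimality is therefore decided by the function $f(v):=F(\Sigma_v)$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{th2} the following hold.
\begin{itemize}
\item[(i)] $\Sigma$ minimizes $F$ (uniquely) in some $\sB_\varepsilon$ if and only if it does so among $C^2$-small normal graphs with boundary $\partial\Sigma$, if and only if $0$ is a (strict) local minimum of $f$.
\item[(ii)] Assume that $0$ is a local minimum of $f$, let $Z$ be the set $\{f=f(0)\}$ in a small closed ball, and let $\gamma\ge2$. The inequality
\[
F(S)-F(\Sigma)\ge c\inf_{v\in Z}\F(S-\Sigma_v)^\gamma
\]
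holds in some $\sB_\varepsilon$ for some $c>0$ if and only if $f(v)-f(0)\ge c'\dist(v,Z)^\gamma$ near $0$ for some $c'>0$. Such a $\gamma$ exists if $M$ and $\Sigma$ are real analytic and $F$ is real analytic near $\widehat\Sigma$.
\end{itemize}
\end{corollary}

\subsection{Idea of the proof}
Under our assumptions $F$ need not be lower semicontinuous, so we cannot select a good competitor by minimization, as is done in \cite{IM}. We work with the given current instead. After a truncation, $S$ lies in a thin tube and projects onto $\Sigma$. Adding up, with signs, the points of $S$ in each fibre gives a normal field $b$, the \emph{barycentre}. The energy $F(S)$ then splits exactly into $F(\Sigma)$, the first variation applied to $b$, and the integral of a Weierstrass remainder (Lemma \ref{l:exp}). The same can be done with a nearby graph in place of $\Sigma$.

The remainder has no sign pointwise. Ellipticity bounds its integral from below by the tilt of $S$, up to the squared height (Lemma \ref{l:garding}). The height is much smaller than the tilt if $b$ has no low frequencies (Lemma \ref{l:poincare}). The finitely many low frequencies are removed by expanding around a suitable smooth graph, whose energy is governed by $\cQ$. To obtain $\kappa$, we expand around the graph of a solution of $Ju=\mu h$, where $h$ is a test field for the $L^1$ norm of $b$.

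\subsection{Comparison with results in the literature}
The proof of \eqref{e:IM} in \cite{IM} uses ellipticity at all planes, through the selection principle of Cicalese and Leonardi \cite{CL} and the regularity of almost minimizers. It gives neither the best constant nor control of the tilt. For smooth, uniquely area minimizing hypersurfaces, De Philippis and Maggi \cite{DM} showed that strict stability is equivalent to a global stability inequality; see also \cite{MR}. Chodosh, Engelstein and Spolaor \cite[Theorem 1.7]{CES} obtained an inequality as in Corollary \ref{cor}(ii) for the area of hypersurfaces in analytic manifolds. They remarked that higher codimension can be treated similarly, and asked for an analogue for surfaces of finite index. Theorem \ref{th2} provides one. Its prototype for smooth graphs is the Lyapunov--Schmidt reduction, as used in \cite{Si,CES}. Extensions of the minimality theorem in other directions concern isolated singularities \cite{Wa,Ni} and free boundaries \cite{JZZ}. Control of the tilt in the isoperimetric inequality is due to Fusco and Julin \cite{FJ}.

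The implication (a)$\Rightarrow$(b) is an analogue for currents of the sufficiency theorem of Grabovsky and Mengesha \cite{GM} for quasiconvex integrals. Localizing quasiconvexity with cut-off functions is familiar in that context, see \cite{CC}. Averaging a current along fibres is a classical device of regularity theory, see \cite{Bo}. The truncation in Lemma \ref{l:cut} uses a standard differential inequality; compare \cite{DP}.

\section{Notation and preliminaries}

\subsection{Integral currents}
We follow \cite[Chapter 4]{Fe}. Currents have compact support, $\M$ is the mass, and
\[
\F(T):=\inf\{\M(A)+\M(B):\ T=A+\partial B,\ A,B\text{ integral currents in }M\}.
\]
An oriented submanifold is identified with its multiplicity one current. We use the isoperimetric inequality in the following form \cite[4.4.2]{Fe}. Let $n\ge2$ and let $O\subset M$ be an open neighbourhood of a compact set $O'$. Every integral $(n-1)$-cycle $Z$ in $O'$ with small mass bounds an integral current $Y$ in $O$ with $\M(Y)\le C\M(Z)^{n/(n-1)}$. The smallness threshold and $C$ depend only on $O,O'$.

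We write $a\approx b$ if $C^{-1}b\le a\le Cb$. Constants never depend on the competitor.

\subsection{Parametric integrands}\label{s:integrands}
We extend $F$ to all simple $n$-vectors by positive $1$-homogeneity and set $F(T):=\int F(z,\vec T)\,d\|T\|$. Any functional of this form with nonnegative integrand is additive on mutually singular rectifiable currents, and subadditive in general. Let $F_x$ be the constant coefficient functional on $T_xM$ obtained by freezing the first variable. We say that $F$ is \emph{elliptic along $\Sigma$} if there is $c_0>0$ such that
\begin{equation}\label{e:ell}
F_x(D+Z)-F_x(D)\ge c_0\big(\M(D+Z)-\M(D)\big)
\end{equation}
for every $x\in\Sigma$, every disc $D\subset T_x\Sigma$ oriented by $\vec\Sigma(x)$, and every integral $n$-cycle $Z$ in $T_xM$. The ellipticity assumed in \cite{Wh,IM} asks for this at all points and all planes.

The right-hand side of \eqref{e:ell} is nonnegative, so we may take $c_0\le\Lambda^{-1}$. Then $F':=F_x-c_0\M$ is subadditive. If \eqref{e:ell} holds for $D$ and $Z$, and $A\subset D$ is a Borel set, then
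\[
F'(A)+F'(D\setminus A)=F'(D)\le F'(D+Z)\le F'(A+Z)+F'(D\setminus A).
\]
Hence \eqref{e:ell} also holds with $A$ in place of $D$.

\subsection{Tubular coordinates}
Let $\Omega\supset\Sigma$ be a compact oriented $n$-dimensional submanifold obtained by attaching a thin collar to $\partial\Sigma$; if $\partial\Sigma=\emptyset$, then $\Omega=\Sigma$. Let $\pi:\cN\to\Omega$ be its normal bundle. For a small $\rho_0$, the normal exponential map identifies
\[
U_\rho:=\{(x,y)\in\cN:\ \dist(x,\Sigma)\le\rho,\ |y|\le\rho\},\qquad 0<\rho\le\rho_0,
\]
with compact neighbourhoods of $\Sigma$ in $M$, lying over the interior of $\Omega$.

The normal connection splits the tangent space at $(x,y)$ as $T_x\Omega\oplus\cN_x$. The orthogonal sum metric differs from the given one by a factor $1+O(|y|)$. We modify the metric of $M$ on a compact set so that it is the sum metric on $U_{\rho_0}$. This does not affect the functional $F$, and it changes $\M$, $\F$ and $\E$ by bounded factors. These factors matter only in \S\ref{s:sharp} and \S\ref{s:opt}, where $\F$ will again be the original flat norm.

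Let $e_1,\dots,e_n$ be a positive orthonormal basis of $T_x\Omega$. For a linear map $p:T_x\Omega\to\cN_x$ put
\[
\tau_p:=(e_1+pe_1)\wedge\dots\wedge(e_n+pe_n),\qquad \tau:=\tau_0,\qquad \ell(x,y,p):=F((x,y),\tau_p).
\]
The function $\ell$ is smooth for $x\in\Omega$ and small $y,p$. For an $n$-vector $\xi$ let $\xi_0:=\langle\xi,\tau\rangle$. Let $\xi_1\in\operatorname{Hom}(T_x\Omega,\cN_x)$ be its component with exactly one normal factor, normalized by $(\tau_p)_1=p$. If $|\xi|=1$, then
\[
1-\xi_0=\tfrac12|\xi-\tau|^2,\qquad |\xi_1|\le|\xi-\tau|.
\]
A unit simple $\xi$ close to $\tau$ equals $\xi_0\tau_p$ for some $p$ with $|p|\approx|\xi-\tau|$.

\subsection{Stability}
Let $\cV$ be the space of smooth normal fields on $\Sigma$ vanishing on $\partial\Sigma$. We extend them to $\Omega$ by a fixed linear operator which is bounded in every $W^{j,p}$, $1\le p\le\infty$ \cite[Chapter VI]{St}. The graph $\Gamma_u$ of a small $u\in\cV$ over $\Sigma$ has energy $\int_\Sigma\ell(x,u,\nabla u)$. The Euler--Lagrange operator is
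\[
\cL(u):=\ell_y(x,u,\nabla u)-\dv\big(\ell_p(x,u,\nabla u)\big),
\]
and it is defined on all of $\Omega$. We call $\Sigma$ \emph{critical} if $\cL(0)=0$ on $\Sigma$. In that case $J$ is the linearization of $\cL$ at $0$, and
\begin{equation}\label{e:taylor}
F(\Gamma_u)=F(\Sigma)+\tfrac12\cQ(u)+O(\|u\|_{C^1}^3).
\end{equation}
We call $\Sigma$ \emph{strictly stable} if $\cQ(u)\ge c\|u\|_{L^2}^2$ on $\cV$ for some $c>0$.

Testing \eqref{e:ell} with small graphs gives the strict Legendre--Hadamard condition for $\ell_{pp}(x,0,0)$, $x\in\Sigma$. So, if $F$ is elliptic along $\Sigma$, then $J$ is a symmetric strongly elliptic system, and its Dirichlet problem obeys the Schauder and $L^p$ estimates of \cite{ADN}. Let $\phi_i\in\cV$ be an orthonormal basis of $L^2(\Sigma)$ made of eigensections, with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$. Let $k=\dim K$, so that $\lambda_{k+1}>0$. For a section $b\in L^1(\Omega)$ put
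\[
P_Nb:=\sum_{i\le N}\Big(\int_\Omega\langle b,\phi_i\rangle\Big)\phi_i,\qquad P:=P_k .
\]
When $P_N$ is applied to a field on $\Sigma$, that field is extended by zero, and $P_N$ is the usual orthogonal projection.

\subsection{Currents in a tube}
Let $\cC_\rho$ be the set of integral currents $S$ supported in $U_\rho$ with $\partial S=\partial\Sigma$ and $\pi_\sharp S=\Sigma$. Under an integral with respect to $\|S\|$ we write $\xi=\vec S(x,y)$. Define
\[
\X(S):=\int|\xi-\tau|^2d\|S\|,\qquad \HH(S):=\int|y|^2d\|S\|,\qquad \e(S):=\X(S)+\HH(S).
\]
The \emph{barycentre} of $S$ is the section $b_S\in L^1(\Omega)$ determined by
\[
\int_\Omega\langle b_S,\psi\rangle=\int\langle y,\psi(x)\rangle\,\xi_0\,d\|S\|\qquad\text{for all bounded Borel sections }\psi .
\]
By the area formula, $b_S(x)$ is the sum of the points of $S$ in the fibre over $x$, counted with multiplicity and with the sign of $\xi_0$.

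\begin{lemma}\label{l:bar}
Let $S\in\cC_\rho$ and $b=b_S$.
\begin{itemize}
\item[(i)] $\pi_\sharp\|S\|=\mathcal H^n\res\Sigma+\nu$, where $\nu\ge0$ has total mass $\X(S)/2$. Moreover $\E(S;\Sigma)\approx\e(S)$.
\item[(ii)] $\int\langle A(x),\xi_1\rangle\,d\|S\|=-\int_\Omega\langle\dv A,b\rangle$ for every smooth section $A$ of $\operatorname{Hom}(T\Omega,\cN)$.
\item[(iii)] There is a Borel set $G\subset\Sigma$ such that $w:=b1_G$ satisfies $|w|\le\rho$, $\|b-w\|_{L^1(\Omega)}\le\rho\X(S)$ and
\[
\int|y|^s\,d\|S\|\le\int_\Sigma|w|^s+2\rho^s\X(S),\qquad s=1,2 .
\]
In particular $\|b\|_{L^1(\Omega\setminus\Sigma)}\le\rho\X(S)$.
\item[(iv)] $S-\Sigma=\partial B$ for an integral current $B$ in $U_\rho$ with $\M(B)\le\int|y|\,d\|S\|$. In the original metric its mass is at most $\int|y|\,d\|S\|+C\HH(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The condition $\pi_\sharp S=\Sigma$ says that $\pi_\sharp(\xi_0\|S\|)=\mathcal H^n\res\Sigma$. So we take $\nu=\pi_\sharp((1-\xi_0)\|S\|)$. The integrand of $\E(S;\Sigma)$ is comparable to $\dist(x,\Sigma)^2+|y|^2+|\xi-\tau|^2$, and the first summand contributes at most $\rho^2\nu(\Omega)$.

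(ii) The form $\beta=\sum_i\langle Ae_i,y\rangle\,\pi^*(\iota_{e_i}\vol_\Omega)$ satisfies $d\beta(\xi)=\langle\dv A,y\rangle\xi_0+\langle A,\xi_1\rangle$. It vanishes where $y=0$, hence $S(d\beta)=\partial\Sigma(\beta)=0$.

(iii) Let $j(x)$ be the number of points of $S$ over $x$, counted with multiplicity and without signs. Then $j\ge1$ a.e.\ on $\Sigma$. Put $G=\{x\in\Sigma:j(x)=1\}$. For a.e.\ $x\in G$ the unique point over $x$ is $(x,b(x))$. By the area formula,
\[
\mathcal H^n(\Sigma\setminus G)\le\int_\Sigma(j-1)\le\int(|\xi_0|-\xi_0)\,d\|S\|\le\X(S)/2 .
\]
With (i), this gives $\|S\|(\pi^{-1}(\Omega\setminus G))\le\X(S)$, which proves the bound on $b-w$. The last estimate follows from $\int_{\pi^{-1}G}|y|^s|\xi_0|\,d\|S\|=\int|w|^s$ and $\int(1-|\xi_0|)\,d\|S\|\le\X(S)/2$.

(iv) Push $[0,1]\times S$ forward by $(s,x,y)\mapsto(x,sy)$. This homotopy fixes $\partial\Sigma$, it has speed $|y|$, and for fixed $s$ its differential $(X,Y)\mapsto(X,sY)$ has norm at most $1$.
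\end{proof}

For $u\in\cV$ let $\Psi_u(x,y):=(x,y+u(x))$, so that $D\Psi_u(X,Y)=(X,Y+\nabla_Xu)$. This map sends $\cC_\rho$ into $\cC_{\rho+\|u\|_\infty}$, sends $\Sigma$ to $\Gamma_u$, and adds $u1_\Sigma$ to barycentres. Define the remainder
\[
R_u(x,y,\xi):=F\big(\Psi_u(x,y),D\Psi_u\xi\big)-\big(\ell+\langle\ell_y,y\rangle\big)\xi_0-\langle\ell_p,\xi_1\rangle,
\]
where $\ell$ and its derivatives are evaluated at $(x,u(x),\nabla u(x))$.

\begin{lemma}\label{l:exp}
If $\rho$ and $\|u\|_{C^1}$ are small, every $S\in\cC_\rho$ satisfies
\begin{equation}\label{e:exp}
F(\Psi_{u\sharp}S)=F(\Gamma_u)+\int_\Omega\langle\cL(u),b_S\rangle+\int R_u\,d\|S\| .
\end{equation}
For unit simple $\xi$ put $q:=|y|^2+|\xi-\tau|^2$. Then $|R_u|\le Cq$. For every $\eta>0$, if $|y|$ and $\|u\|_{C^1}$ are small enough, then
\begin{equation}\label{e:pert}
|R_u-R_0|\le\eta q,\qquad |R_0(x,y,\xi)-R_0(x,0,\xi)|\le\eta|\xi-\tau|^2+C_\eta|y|^2 .
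\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{e:exp}, integrate the definition of $R_u$. Use $\pi_\sharp S=\Sigma$ for the term $\ell\xi_0$, the definition of $b_S$ for the term with $\ell_y$, and Lemma \ref{l:bar}(ii) for the term with $\ell_p$.

If $\xi=\xi_0\tau_p$ lies in a fixed small neighbourhood of $\tau$, then
\[
R_u=\xi_0\int_0^1(1-s)\,D^2\ell(x,u+sy,\nabla u+sp)[(y,p),(y,p)]\,ds .
\]
So $|R_u|\le Cq$, and the two differences in \eqref{e:pert} are at most $C\|u\|_{C^1}q$ and $C(|y|^2+|y||p|)$. Outside that neighbourhood $|\xi-\tau|$ is bounded from below, and all estimates follow from the boundedness and uniform continuity of $F$ over $U_{\rho_0}$.
\end{proof}

\section{Proof of Theorem \ref{th2}: Reduction to finite dimensions}

In this section $F$ is elliptic along $\Sigma$ and $\Sigma$ is critical. The main step is the following coercivity estimate.

\begin{proposition}\label{p:coer}
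There are $c_2,\sigma>0$ such that
\[
\int R_u\,d\|S\|\ge c_2\,\e(S)
\]
whenever $S\in\cC_\sigma$, $Pb_S=0$, and $u\in\cV$ has $\|u\|_{C^1}\le\sigma$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:coer}: A G\aa rding inequality}
We first prove the estimate up to the height, with no condition on the barycentre.

\begin{lemma}\label{l:garding}
There are $c_1,C_1,\sigma_1>0$ such that, if $S\in\cC_{\sigma_1}$ and $\|u\|_{C^1}\le\sigma_1$, then
\[
\int R_u\,d\|S\|\ge2c_1\,\e(S)-C_1\HH(S).
\]
\end{lemma}

\begin{proof}
By \eqref{e:pert}, it suffices to prove that, in a thin tube,
\begin{equation}\label{e:gard0}
\int R_0(x,0,\xi)\,d\|S\|\ge\frac{c_0}4\X(S)-C\HH(S).
\end{equation}
Put $V(x,\xi):=R_0(x,0,\xi)-c_0(|\xi|-\xi_0)$. This function is positively $1$-homogeneous in $\xi$, and $|V|\le C(|\xi|-\xi_0)$. Moreover $V(x,\tau_p)$ is smooth for small $p$ and vanishes to second order at $p=0$. Constant forms vanish on cycles in $T_xM$. Therefore \eqref{e:ell} and the remark following it give
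\begin{equation}\label{e:V}
\int V(x,\vec T)\,d\|T\|\ge0
\end{equation}
whenever $x\in\Sigma$ and $T=A+Z$, with $A$ a bounded Borel subset of $T_x\Sigma$ and $Z$ an integral cycle in $T_xM$.

\emph{Localization.} Fix $\theta\in(0,1/2)$, then a small $r<\theta$ depending on $\theta$, and let $S\in\cC_{\theta r}$. Choose a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1-\theta]$, vanishes exactly on $[1,\infty)$, and has $|\chi'|\le2/\theta$. Balls below are geodesic balls in $\Omega$. For $a\in\Omega$ with $\dist(a,\Sigma)<2r$, choose a nearest point $x_a\in\Sigma$ and put $\chi_a(x):=\chi(\dist(x,a)/r)$. Over $B_{4r}(x_a)$, identify the tangent and normal spaces of $\Omega$ with those at $x_a$ by radial parallel transport, and define
\[
\Phi_a(x,y):=\big(\exp_{x_a}^{-1}x,\ \chi_a(x)y\big)\in T_{x_a}\Sigma\oplus\cN_{x_a}.
\]

Outside $\pi^{-1}B_r(a)$ the map $\Phi_a$ factors through $\pi$, and $\pi_\sharp(S-\Sigma)=0$. Hence the image under $\Phi_a$ of the part of $S-\Sigma$ over $B_{4r}(x_a)$ equals
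\[
\Phi_{a\sharp}\big(S\res\pi^{-1}B_r(a)\big)-\exp_{x_a}^{-1}(\Sigma\cap B_r(a)).
\]
This current has no boundary over $\exp_{x_a}^{-1}B_{4r}(x_a)$, and its support lies over a compact subset of that ball. So it is an integral cycle. This argument includes the balls which meet $\partial\Sigma$. Since $\Phi_a$ is a diffeomorphism on $\pi^{-1}B_r(a)$, \eqref{e:V} yields
\begin{equation}\label{e:loc}
\int_{\pi^{-1}B_r(a)}V(x_a,D\Phi_a\xi)\,d\|S\|\ge0 .
\end{equation}

\emph{Pointwise estimates.} We have $D\Phi_a(X,Y)=(\alpha X,\chi_aY+\gamma X)$, with $|\alpha-I|\le Cr$. Over $B_{(1-\theta)r}(a)$ we have $|\gamma|\le C|y|$. Over the annulus $A_a:=B_r(a)\setminus B_{(1-\theta)r}(a)$ we have $|\gamma|\le C|y|/(\theta r)\le C$. Also
\[
D\Phi_a\tau_p=(\det\alpha)\,\tau_{p'},\qquad p'=(\chi_ap+\gamma)\alpha^{-1}.
\]
Over the inner ball, for $\xi=\xi_0\tau_p$ in a fixed small neighbourhood of $\tau$, it follows that
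\[
|V(x_a,D\Phi_a\xi)-V(x,\xi)|\le C(r|p|^2+|y||p|+|y|^2).
\]
For the remaining $\xi$ this difference tends to $0$ uniformly as $r\to0$. So, if $r$ is small, it is in both cases at most $\theta|\xi-\tau|^2+C_\theta|y|^2$.

Over $A_a$ we have
\[
|V(x_a,D\Phi_a\xi)|\le C\big(|\xi-\tau|^2+|\gamma|^2\big),
\]
with $C$ independent of $\theta$ and $r$. Indeed, for $\xi$ near $\tau$ the left-hand side is at most $C|p'|^2$, and otherwise it is bounded. Thus \eqref{e:loc} gives
\[
0\le\int_{\pi^{-1}B_r(a)}\big(V(x,\xi)+\theta|\xi-\tau|^2+C_{\theta,r}|y|^2\big)d\|S\|
+C\int_{\pi^{-1}A_a}|\xi-\tau|^2d\|S\| .
\]

\emph{Averaging.} Integrate this inequality in $a$, and divide by the volume $\omega_nr^n$ of a Euclidean $r$-ball. For $(x,y)\in\operatorname{spt}S$, the set of $a$ with $x\in B_r(a)$ has measure $\omega_nr^n(1+O(r))$. The set of $a$ with $x\in A_a$ has measure at most $C\theta r^n$. Since $|V(x,\xi)|\le C|\xi-\tau|^2$ and $r<\theta$, we obtain
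\[
0\le\int R_0(x,0,\xi)\,d\|S\|-\frac{c_0}2\X(S)+C\theta\,\X(S)+C_{\theta,r}\HH(S).
\]
Choosing $C\theta\le c_0/4$ proves \eqref{e:gard0}.
\end{proof}

\subsection{Proof of Proposition \ref{p:coer}: A Poincar\'e inequality}
Next we absorb the height when the barycentre has no low frequencies.

\begin{lemma}\label{l:poincare}
For every $\eta>0$ there are $N>k$ and $\rho>0$ such that $\HH(S)\le\eta\,\e(S)$ for all $S\in\cC_\rho$ with $P_Nb_S=0$.
\end{lemma}

\begin{proof}
For a normal field $w\in L^2(\Sigma)$, let $\psi=\mathcal Rw\in W^{1,2}_0(\Omega)$ solve $\psi-\dv\nabla\psi=w1_\Sigma$. The operator $\mathcal R$ is compact and has norm at most $1$. Hence $\epsilon_N:=\|\mathcal R(I-P_N)\|\to0$ as $N\to\infty$.

Let $b=b_S$, let $w$ be as in Lemma \ref{l:bar}(iii), and put $\psi=\mathcal Rw$. The $L^p$ estimates with $p>n$ give $\|\psi\|_{C^1}\le C\rho$. We claim that
\[
\|w\|_{L^2}^2=\int_\Omega\langle w,b\rangle=\int\big(\langle\psi,y\rangle\xi_0+\langle\nabla\psi,\xi_1\rangle\big)\,d\|S\| .
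\]
The first equality is clear. The second is Lemma \ref{l:bar}(ii) when the right-hand side of the equation for $\psi$ is smooth. In general, approximate $w1_\Sigma$ boundedly and a.e.\ by smooth sections; the solutions then converge in $C^1$.

By the Cauchy--Schwarz inequality and Lemma \ref{l:bar}(i),
\[
\|w\|_{L^2}^2\le\e(S)^{1/2}\big(\|\psi\|_{W^{1,2}}+C\rho\,\X(S)^{1/2}\big).
\]
Moreover $\|\psi\|_{W^{1,2}}\le\epsilon_N\|w\|_{L^2}+\|P_Nw\|_{L^2}$. The last norm is at most $C\rho$. It is also at most $C_N\rho\X(S)$, because $P_Nw=P_N(w-b)$. So it is at most $C_N\rho\X(S)^{1/2}$. Young's inequality now gives $\|w\|_{L^2}^2\le(\epsilon_N^2+C_N\rho)\e(S)$, and Lemma \ref{l:bar}(iii) yields
\[
\HH(S)\le(\epsilon_N^2+C_N\rho+2\rho^2)\,\e(S).
\]
Choose first $N$ and then $\rho$.
\end{proof}

\subsection{Proof of Proposition \ref{p:coer}: Conclusion}
By \eqref{e:pert} it suffices to treat $u=0$. Fix $N$ as in Lemma \ref{l:poincare} with $\eta=c_1/C_1$. Constants may now depend on $N$. Let $S\in\cC_\rho$ satisfy $Pb_S=0$, with $\rho$ small. If $\e(S)\ge1$, then $\HH(S)\le\rho^2\M(S)\le C\rho^2\e(S)$, and Lemma \ref{l:garding} concludes the proof. So assume $\e(S)\le1$, which gives $\M(S)\le C$.

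Put $w:=P_Nb_S$ and $|w|:=\|w\|_{L^2(\Sigma)}$. Then $w$ lies in the span of $\phi_{k+1},\dots,\phi_N$, and $\|w\|_{C^2}\le C|w|\le C\rho$. The current $S':=(\Psi_{-w})_\sharp S$ belongs to $\cC_{C\rho}$. Its barycentre $b'=b_S-w1_\Sigma$ satisfies $P_Nb'=0$ and $\|b'\|_{L^1}\le C\rho$. Lemmas \ref{l:garding} and \ref{l:poincare} give
\[
\int R_w\,d\|S'\|\ge c_1\e(S').
\]
On $\Sigma$, the field $Jw$ equals a combination $h$ of $\phi_1,\dots,\phi_N$, and $\int_\Omega\langle h,b'\rangle=0$. The difference $\cL(w)-h$ is $O(|w|^2)$ on $\Sigma$ and is bounded on the collar. Also $\cL(0)$ vanishes on $\Sigma$. By Lemma \ref{l:bar}(iii),
\[
\Big|\int_\Omega\langle\cL(w),b'\rangle\Big|\le C\rho\big(|w|^2+\e(S')\big),\qquad
\Big|\int_\Omega\langle\cL(0),b_S\rangle\Big|\le C\rho\,\e(S).
\]
Now compute $F(S)$ by \eqref{e:exp} in two ways, from the pair $(0,S)$ and from the pair $(w,S')$. Using \eqref{e:taylor}, we find
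\[
\int R_0\,d\|S\|\ge\tfrac12\lambda_{k+1}|w|^2+c_1\e(S')-C\rho\big(|w|^2+\e(S')+\e(S)\big).
\]
Finally, $S=\Psi_{w\sharp}S'$ and $\M(S')\le C$ imply $\e(S)\le C(\e(S')+|w|^2)$. For small $\rho$ the right-hand side above is therefore at least $c\,\e(S)$. \qed

\subsection{Proof of Theorem \ref{th2}: Truncation}
The next lemma moves a flat competitor into the tube and gains energy in doing so. Let $d:=\max\{\dist(x,\Sigma),|y|\}$ on $U_{\rho_0}$, and $d:=\rho_0$ elsewhere. This function is $1$-Lipschitz.

\begin{lemma}\label{l:cut}
Given $\rho<\rho_0$ and $\delta>0$, there is $\varepsilon>0$ with the following property. For each $S\in\sB_\varepsilon$ there are $\tilde S\in\cC_\rho$ and a number $0\le\m\le\|S\|(\{d\ge\rho/4\})$ such that
\[
\M(S-\tilde S)\le2\m,\qquad F(S)-F(\tilde S)\ge\frac{\m}{2\Lambda},\qquad \F(\tilde S-\Sigma)\le\delta .
\]
\end{lemma}

\begin{proof}
Put $\m(t):=\|S\|(\{d\ge t\})$ and $\eta:=1/(2\Lambda^2)$, where we may assume $\Lambda\ge1$. It suffices to find $t\ge\rho/4$ and
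\[
\tilde S=S\res\{d<t\}+Y\in\cC_\rho,\qquad \M(Y)\le\eta\,\m(t),\qquad \F(\tilde S-\Sigma)\le\delta,
\]
and then to take $\m=\m(t)$. Fix a small $\beta>0$, depending on $\rho$ and $\delta$, and take $\varepsilon$ much smaller than $\eta\beta\rho$.

Write $S-\Sigma=A+\partial B$ with $\M(A)+\M(B)\le2\varepsilon$. Choose $s\in(\rho/4,\rho/2)$ such that the slice $\langle B,d,s\rangle$ is integral and has mass at most $C\varepsilon/\rho$. Then
\[
S_1:=\Sigma+\partial(B\res\{d<s\})=S\res\{d<s\}+Y_1,\qquad Y_1=\langle B,d,s\rangle-A\res\{d<s\}.
\]
We have $\M(Y_1)\le\eta\beta$ and $\F(S_1-\Sigma)\le2\varepsilon$. Also $S_1\in\cC_\rho$, because $\pi_\sharp$ annihilates $(n+1)$-currents. If $\m(s)\ge\beta$, take $\tilde S=S_1$ and $t=s$.

Suppose that $\m(s)<\beta$. If $\m(3\rho/4)=0$, take $t=3\rho/4$ and $Y=0$. Otherwise $\m>0$ on $I=(\rho/2,3\rho/4)$, and $\int_I|(\m^{1/n})'|\le\beta^{1/n}$. So there is $t\in I$ for which $Z:=\partial(S\res\{d<t\})-\partial\Sigma$ is an integral cycle in $\{d=t\}$ with
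\[
\M(Z)\le|\m'(t)|\le C_\rho\,\beta^{1/n}\,\m(t)^{1-1/n}\le C_\rho\beta .
\]
If $n=1$, this forces $Z=0$, and we take $Y=0$. If $n\ge2$, the isoperimetric inequality gives $Y$ in $U_\rho$ with $\partial Y=-Z$ and
\[
\M(Y)\le C_\rho\beta^{1/(n-1)}\m(t)\le\eta\,\m(t).
\]
In all these cases $\tilde S-S_1$ is a cycle in $U_\rho$ of mass at most $3\beta$. By the constancy theorem its projection is an integer combination of the closed components of $\Sigma$, so it vanishes for small $\beta$. Hence $\tilde S\in\cC_\rho$, and $\F(\tilde S-\Sigma)\le3\beta+2\varepsilon\le\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}: Conclusion}\label{s:concl}
Consider the map $u\mapsto Pu+(I-P)\cL(u)$, from $C^{2,\alpha}$ normal fields on $\Sigma$ vanishing on $\partial\Sigma$ to $C^{0,\alpha}$ normal fields. Its differential at $0$ is the isomorphism $P+(I-P)J$. For small $v\in K$ let $u_v$ be the small preimage of $v$. Then
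\[
Pu_v=v,\qquad \cL(u_v)|_\Sigma\in K,\qquad u_0=0,\qquad \|u_v-u_{v'}\|_{C^2}\le C|v-v'|,
\]
and $u_v\in\cV$ by elliptic regularity. Define
\[
\Sigma_v:=\Gamma_{u_v},\qquad \omega:=\zeta\sum_{i\le k}\big(\langle\phi_i,y\rangle\,\pi^*\vol_\Omega\big)\otimes\phi_i,
\]
where $\zeta$ is a cut-off function supported in the interior of $U_{\rho_0}$ and equal to $1$ on $U_{\rho_0/2}$. Then $S(\omega)=Pb_S$ for $S\in\cC_{\rho_0/2}$, and in particular $\Sigma_v(\omega)=v$. We also have
\begin{equation}\label{e:lip}
|T(\omega)|\le C\F(T),\qquad \F(\Sigma_v-\Sigma_{v'})\approx|v-v'|,\qquad |\nabla f(v)|\le C|v|,
\end{equation}
the last because $f$ is smooth and $\Sigma$ is critical.

\emph{Currents in the tube.} Let $S\in\cC_\rho$, and assume that $v=S(\omega)$ satisfies $|v|\le\rho$. Then $S':=(\Psi_{-u_v})_\sharp S$ belongs to $\cC_{C\rho}$, and $Pb_{S'}=0$. On $\Sigma$, the field $\cL(u_v)$ equals a combination $h$ of $\phi_1,\dots,\phi_k$. Subtracting $h$ leaves an integral over the collar, so
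\[
\Big|\int_\Omega\langle\cL(u_v),b_{S'}\rangle\Big|\le C\rho\,\e(S').
\]
Fix $\rho$ small. Lemma \ref{l:exp} and Proposition \ref{p:coer} give $F(S)-f(v)\approx\e(S')$. The maps $\Psi_{\pm u_v}$ are uniformly bounded in $C^2$, so $\E(S;\Sigma_v)\approx\E(S';\Sigma)\approx\e(S')$. Using also Lemma \ref{l:bar}(i) and (iv), and writing $\E=\E(S;\Sigma_v)$, we obtain
\begin{equation}\label{e:tube}
F(S)-f(v)\approx\E,\qquad \M(S)\le C(1+\E),\qquad \F(S-\Sigma_v)\le C(\E^{1/2}+\E).
\end{equation}

\emph{General currents.} Take $\delta$ much smaller than $\rho$. Let $\varepsilon\le\delta$, $S\in\sB_\varepsilon$, $\tilde S$ and $\m$ be as in Lemma \ref{l:cut}. Put
\[
v=S(\omega),\quad \tilde v=\tilde S(\omega),\quad \E=\E(S;\Sigma_v),\quad \tilde\E=\E(\tilde S;\Sigma_{\tilde v}).
\]
By \eqref{e:lip},
\[
|v|+|\tilde v|\le C\delta,\qquad |v-\tilde v|\le C\min\{\m,\delta\},\qquad |f(v)-f(\tilde v)|\le C\delta\m .
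\]
Since $F(S)-F(\tilde S)\approx\m$ and \eqref{e:tube} applies to $\tilde S$, for small $\delta$ we get
\[
F(S)-f(v)\approx\tilde\E+\m .
\]

It remains to show that $\E\approx\tilde\E+\m$. The integrand of the excess takes values in $[0,1]$, so $|\E-\E(\tilde S;\Sigma_v)|\le2\m$. The Hausdorff distance between $\widehat\Sigma_v$ and $\widehat\Sigma_{\tilde v}$ is at most $C|v-\tilde v|$. Hence each of $\E(\tilde S;\Sigma_v)$ and $\tilde\E$ is at most twice the other, plus
\[
C|v-\tilde v|^2\M(\tilde S)\le C\delta\m+C\delta^2\tilde\E .
\]
Therefore $\E+\m\approx\tilde\E+\m$. Finally $\Sigma_v\subset U_{\rho/8}$, so $\m\le\|S\|(\{d\ge\rho/4\})\le C_\rho\E$. This proves \eqref{e:red}. Moreover
\[
\F(S-\Sigma_v)\le2\m+\F(\tilde S-\Sigma_{\tilde v})+C|v-\tilde v|\le C(\E^{1/2}+\E).
\]
As $\F(S-\Sigma_v)\le C\delta\le1$, inequality \eqref{e:redflat} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
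In (i), each condition implies the next one by restricting the class of competitors. The last implies the first by \eqref{e:red} and \eqref{e:redflat}.

In (ii), necessity follows by taking $S=\Sigma_v$ and using \eqref{e:lip}. Conversely, for $v=S(\omega)$,
\[
F(S)-F(\Sigma)\ge c\,\F(S-\Sigma_v)^2+c'\dist(v,Z)^\gamma\ge c''\big(\F(S-\Sigma_v)+\dist(v,Z)\big)^\gamma,
\]
and we conclude by \eqref{e:lip}. In the analytic case the analytic inverse function theorem shows that $f$ is analytic, as in \cite{Si}. The required bound on $f$ is then \L ojasiewicz's inequality for the distance to the zero set of an analytic function \cite{Lo}.
\end{proof}

\section{Proof of Theorem \ref{th1}: The sharp estimate}

\subsection{Equivalence of (a) and (b)}\label{s:equiv}
If (a) holds, then $K=\{0\}$, and Theorem \ref{th2} gives both (b) and the reverse inequality.

Assume (b). Testing it with $\Gamma_{tu}$ and letting $t\to0^\pm$ shows that $\Sigma$ is critical and that $\cQ(u)\ge c\|u\|_{L^2}^2$.

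Let $x$ be an interior point of $\Sigma$ and let $Z$ be an integral cycle in $T_xM$. Let $D\subset T_x\Sigma$ be the section of an open ball, centred at $0$, which contains $\operatorname{spt}Z$. For small $r$ define $\iota_r(X,Y):=(\exp_x(rX),rY)$, with $Y$ transported radially, and put $S_r:=\Sigma+\iota_{r\sharp}Z$. Then $S_r\in\cC_{Cr}$ and $\F(S_r-\Sigma)\to0$. By (b) and Lemma \ref{l:bar}(i),
\[
F(S_r)-F(\Sigma)\ge c\,\X(S_r)=2c\big(\M(S_r)-\M(\Sigma)\big),
\]
with $c>0$ independent of $x$ and $Z$. Dividing by $r^n$ and letting $r\to0$ gives \eqref{e:ell} for $Z$ and all large discs. By \S\ref{s:integrands} it holds for all discs, and by continuity it holds at the points of $\partial\Sigma$ as well.

\subsection{Proof of \eqref{e:sharp}}\label{s:sharp}
Assume (a). Then $J$ is invertible and $0<\kappa<\infty$. Let first $S\in\cC_\rho$, with $\rho$ small. Put $b=b_S$ and $\mathcal D:=F(S)-F(\Sigma)$. By \eqref{e:tube} with $v=0$, we have $\e(S)\le C\mathcal D$.

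Let $h$ be a smooth normal field on $\Sigma$ with $|h|\le1$, let $\mu>0$ be small, and let $u\in\cV$ solve $Ju=\mu h$. All constants below are independent of $h$. Since
\[
\cQ(u)\le\mu\|u\|_{L^1}\le\mu\sqrt{\cQ(u)/(2\kappa)},
\]
we have $\cQ(u)\le\mu^2/(2\kappa)$. With $p=2n$, the $L^p$ estimates give $\|u\|_{W^{2,p}}+\|u\|_{C^1}\le C\mu$. The operator $\cL$ is quasilinear, so
\begin{equation}\label{e:Lp}
\|\cL(u)-\mu h\|_{L^p(\Sigma)}\le C\mu^2,\qquad \|\cL(u)-\cL(0)\|_{L^p(\Omega)}\le C\mu .
\end{equation}

Put $S':=(\Psi_{-u})_\sharp S\in\cC_{\rho+C\mu}$, $b':=b-u1_\Sigma$ and $\e':=\e(S')$. Let $O$ be the interior of $\Sigma$ or the interior of the collar. By Lemma \ref{l:bar}(ii), $b'$ has variation at most $\int_{\pi^{-1}O}|\xi_1|\,d\|S'\|$ in $O$. The space $BV(O)$ embeds in $L^{p'}(O)$, where $p'$ is the conjugate exponent. Hence
\[
\|b'\|_{L^{p'}(O)}\le C\int_{\pi^{-1}O}(|y|+|\xi_1|)\,d\|S'\| .
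\]
By Lemma \ref{l:bar}(i), this is at most $C(\sqrt{\e'}+\e')$ for $\Sigma$, and at most $C\e'$ for the collar. Combine these bounds with \eqref{e:Lp}, and use Lemma \ref{l:bar}(iii) for the term $\cL(0)$ on the collar. We get
\[
\int_\Omega\langle\cL(u),b'\rangle\ge\mu\int_\Sigma\langle h,b\rangle-\cQ(u)-C\mu^2\sqrt{\e'}-C(\rho+\mu)\e' .
\]
Since $P=0$, Proposition \ref{p:coer} gives $\int R_u\,d\|S'\|\ge c_2\e'$. For small $\rho$ and $\mu$ this absorbs the last two terms, up to $C\mu^4$. By \eqref{e:exp} and \eqref{e:taylor},
\[
\mathcal D\ge\mu\int_\Sigma\langle h,b\rangle-\tfrac12\cQ(u)-C\mu^3\ge\mu\int_\Sigma\langle h,b\rangle-\frac{\mu^2}{4\kappa}-C\mu^3 .
\]
Take the supremum over $h$. If $\mathcal D$ is small, choose $\mu=2\sqrt{\kappa\mathcal D}$ (let $\mu\to0$ if $\mathcal D=0$). This yields $\|b\|_{L^1(\Sigma)}\le\sqrt{\mathcal D/\kappa}+C\mathcal D$. By Lemma \ref{l:bar}(iii) and (iv), the flat norm of the original metric satisfies
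\begin{equation}\label{e:root}
\F(S-\Sigma)\le\|b\|_{L^1(\Sigma)}+C\e(S)\le\sqrt{\mathcal D/\kappa}+C\mathcal D .
\end{equation}

Now let $S\in\sB_\varepsilon$ be arbitrary. Put $t:=\F(S-\Sigma)$ and again $\mathcal D:=F(S)-F(\Sigma)$. We may assume $\mathcal D\le\kappa t^2$, so $\mathcal D$ is small. Lemma \ref{l:cut} gives
\[
0\le F(\tilde S)-F(\Sigma)\le\mathcal D-\m/(2\Lambda),\qquad \F(S-\tilde S)\le C\m\le C\mathcal D .
\]
Applying \eqref{e:root} to $\tilde S$, we find $t\le\sqrt{\mathcal D/\kappa}+Ct^2$. Hence $\mathcal D\ge\kappa t^2-Ct^3$.

\subsection{Optimality}\label{s:opt}
Let $h$ be a smooth normal field with $|h|\le1$, supported in the interior of $\Sigma$. For small $\delta>0$, choose a smooth $\zeta:[0,\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on $[\delta,\infty)$, and satisfies $|s\zeta'(s)|\le\delta$. Consider the form
\[
\beta=\zeta(|y|)\langle h,y\rangle\,\pi^*\vol_\Omega .
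\]
Only vertical derivatives contribute to $d\beta$. So both $\beta$ and $d\beta$ have comass at most $1+C\delta$ in the original metric. For $u\in\cV$ and small $t>0$ it follows that
\[
(1+C\delta)\,\F(\Gamma_{tu}-\Sigma)\ge(\Gamma_{tu}-\Sigma)(\beta)=t\int_\Sigma\langle h,u\rangle .
\]
Since $h$ and $\delta$ are arbitrary, \eqref{e:taylor} gives, for $u\neq0$,
\[
\limsup_{t\to0^+}\frac{F(\Gamma_{tu})-F(\Sigma)}{\F(\Gamma_{tu}-\Sigma)^2}\le\frac{\cQ(u)}{2\|u\|_{L^1}^2}.
\]
Thus $\kappa$ cannot be increased.

For the exponent, let $M=\mathbb T^n\times\R$, where the flat torus has volume one, and let $\Sigma=\mathbb T^n\times\{0\}$. Take $F((x,y),\xi)=a(y)|\xi|$, with $a(y)=1+y^2-y^3$ near $0$. Then $\cQ(u)=\int|\nabla u|^2+2u^2$, so $\kappa=1$. For small $t>0$, the current $S=\mathbb T^n\times\{t\}$ has $\F(S-\Sigma)=t$ and $F(S)-F(\Sigma)=t^2-t^3$. The proof of Theorem \ref{th1} is complete. \qed

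\subsection{Final remarks}
For a two-sided hypersurface, $\kappa=(2\int_\Sigma w)^{-1}$, where $w\in\cV$ solves $Jw=1$. Indeed $\cQ(|u|)=\cQ(u)$, so the Cauchy--Schwarz inequality for $\cQ$ gives $(\int|u|)^2\le\cQ(u)\cQ(w)$. Here $\cQ(w)=\int w$, and equality holds for $u=w$. Since $|\nabla|u||\le|\nabla u|$, the same formula applies to the area of a flat unit $n$-disc in any codimension, and gives $\kappa=n(n+2)/(2\omega_n)$.

The argument of \S\ref{s:equiv} shows that every flat local minimizer satisfies \eqref{e:ell} with $c_0=0$. This weaker condition is not sufficient, even for a strictly stable segment $\Sigma=[0,1]\times\{0\}\subset\R^2$. On unit vectors take
\[
F=\xi_0+W(\xi)-a(y)\chi(\xi).
\]
Here $W\ge0$ is smooth, has a nondegenerate zero at $\tau$, vanishes at $(1,\pm1)/\sqrt2$, and satisfies $\xi_0+W>0$. The function $\chi$ vanishes near $\tau$ and equals $1$ at those two vectors. The function $a$ is small and equals $y^2$ near $0$. All fine sawtooth graphs with slopes $\pm1$ then have less energy than $\Sigma$.

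Theorem \ref{th2} also sharpens the minimax theorems of \cite{Wh,IM}. If $\Sigma$ is nondegenerate of index $k>0$, then $\nabla^2f(0)=J|_K$ is negative definite, so $f(v)\le f(0)-c|v|^2$ near $0$. Let $(S_v)_{|v|\le r}$ be a weakly continuous family in $\sB_\varepsilon$ with $S_v=\Sigma_v$ for $|v|=r$. By Brouwer's theorem some member satisfies $S_v(\omega)=0$, and therefore
\[
\sup_{|v|\le r}\big\{F(S_v)-C^{-1}\E(S_v;\Sigma)\big\}\ge F(\Sigma).
\]

As in \cite{IM}, the submanifold $\Sigma$ is smooth, embedded and of multiplicity one. For higher multiplicity the barycentre no longer controls the height, and we make no claim in that case.

\end{document}
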